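\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\la}{{\lambda}}
\newcommand{\ka}{{\kappa}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Central limit problem without strong mixing]{Central limit problem for sums\\ with interlaced correlations less than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

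\begin{abstract}
We consider stationary sequences and random fields whose interlaced maximal correlation coefficients $\rho^*(m)$ tend to a limit $r<1$. The central limit theorem is known when $r=0$, and also when the sequence is in addition strongly mixing. We show that strong mixing cannot be dropped. For every $r>0$ there is a two-valued stationary field with $\rho^*(1)\le r$ whose normalized sums converge to a non-Gaussian law. On the other hand, assuming only finite second moments and linear growth of variances, we prove that the quadratic Wasserstein distance from the normalized sums to the normal law is asymptotically at most $2\sin(\pi r/4)$. This bound has the right order as $r\to0$ and is asymptotically attained as $r\to1$. For Lindeberg arrays we describe all possible limit laws.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $X_0,X_1,X_2,\dots$ be independent identically distributed (i.i.d.) random variables with zero mean and finite positive variance. Set
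\[
S_n=\sum_{t=0}^{n-1}X_t\quad\mbox{and}\quad\sigma_n^2=ES_n^2 .
\]
Then $\sigma_n^2$ is proportional to $n$ and $S_n/\sigma_n$ converges in distribution to the standard normal law. For a stationary sequence, dependence can be measured by the interlaced coefficient $\rho^*(m)$. This is the largest correlation between a function of $(X_t)_{t\in S}$ and a function of $(X_t)_{t\in T}$, where $S$ and $T$ are arbitrary sets at distance at least $m$. Much of the classical theory survives under the single condition
\begin{equation}\label{1.1}
\rho^*(\infty)=\lim_{m\to\infty}\rho^*(m)<1,
\end{equation}
which requires no decay of dependence at all. It gives the same upper bounds for variances as in the independent case, Rosenthal and maximal inequalities, and the strong law of large numbers (see \cite{Br92}, \cite{BS} and \cite{UP}).

The known central limit theorems need more. Bradley \cite{Br92} proved one for stationary random fields with $\rho^*(\infty)=0$. Peligrad \cite{Pe} proved one for sequences which satisfy (\ref{1.1}) and are also strongly mixing in the sense of Rosenblatt. This combination of hypotheses was used later in \cite{UP}, \cite{Br11} and \cite{BJ}. It leaves the question whether strong mixing is needed, that is, whether (\ref{1.1}) alone yields asymptotic normality when the variances grow linearly. For Markov chains it does, since there (\ref{1.1}) forces exponential decay of $\rho^*(m)$ (\cite{Br05}, Theorem 3.3). We know of no answer in the literature for general stationary sequences.

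We show in this paper that the answer is negative and determine the size of the failure. For every $r\in(0,1)$ and in every dimension we construct an uncorrelated non-Gaussian stationary field with $\rho^*(1)\le r$ for which $S_n/\sigma_n$ has the same law for all $n$. The signs of this field form a two-valued field whose normalized sums converge, along the whole sequence, to a law at distance at least $cr$ from the normal one. If $r$ is allowed to approach $1$, then subsequential limits come arbitrarily close to any law with mean $0$ and variance $1$.

In the opposite direction we prove that every limit law of $S_n/\sigma_n$ can be coupled with the standard normal law with correlation at least $\cos(\pi\rho^*(\infty)/2)$, and that the constant $\pi/2$ is optimal. For $\rho^*(\infty)=0$ this recovers the central limit theorem of \cite{Br92}. The closest earlier work known to us is \cite{Br81}. There the past--future coefficient $\rho(m)$ is allowed to have a small positive limit, approximate normality is obtained under a $(2+\delta)$-moment condition on the sums, and related examples are constructed. Our bound comes from a complete description of the limit laws of Lindeberg arrays. They are the laws which satisfy an approximate version of the Kac--Bernstein characterization of the normal distribution.

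Several ingredients of the proofs are known. Random splitting of the index set was used for moment inequalities in \cite{Br92} and \cite{BS}. Estimating a Wasserstein distance by the speed of the Ornstein--Uhlenbeck interpolation goes back to \cite{OV}. Self-similar fields built from Poisson superpositions of rescaled functions appear in \cite{Su} and \cite{Chi}. The relation between Poincar\'e inequalities and maximal correlation under added Gaussian noise is studied in \cite{KO}.

The paper is organized as follows. Section \ref{sec2} contains the definitions and the main results. In Section \ref{sec3} we prove auxiliary lemmas and deduce the bound for stationary fields from the theorem on arrays, which is proved in Section \ref{sec4}. The examples are constructed in Sections \ref{sec5} and \ref{sec6}.

\section{Preliminaries and main results}\label{sec2}

\subsection{Triangular arrays}
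The maximal correlation of two $\sigma$-algebras $\cG$ and $\cH$ is the least number $\rho(\cG,\cH)\ge0$ such that
\[
|\Cov(f,g)|\le\rho(\cG,\cH)\sqrt{\Var f\,\Var g}\quad\mbox{for all }f\in L^2(\cG),\ g\in L^2(\cH).
\]
For random vectors we write $\rho(U,V)=\rho(\sigma(U),\sigma(V))$. Throughout, $\|\cdot\|$ is an $L^2$ norm and $|\cdot|$ is the Euclidean norm. Taking $f=E(g|\cG)$ we see that
\begin{equation}\label{2.1}
\|E(g|\cG)\|\le\rho(\cG,\cH)\|g\|\quad\mbox{if }g\in L^2(\cH)\mbox{ and }Eg=0.
\end{equation}
For a finite family $\xi=(\xi_i)$ of random variables set
\[
\rho^*(\xi)=\max_{S\cap T=\emptyset}\rho\big((\xi_i)_{i\in S},(\xi_i)_{i\in T}\big).
\]
This quantity does not increase if each $\xi_i$ is replaced by a function of $\xi_i$.

Denote by $\cL(W)$ the law of $W$, by $\gamma$ the standard normal law, and by $\varphi$ and $\Phi$ its density and distribution function. For laws on $\bbR$ with finite second moments the quadratic Wasserstein distance is
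\[
d_2(\nu,\nu')=\inf\{\|W-W'\|:\ \cL(W)=\nu,\ \cL(W')=\nu'\}.
\]
It equals the $L^2(0,1)$ distance between the quantile functions. The metric $d_2$ is complete, and convergence in $d_2$ is equivalent to weak convergence together with convergence of second moments (see \cite{Vi}). The independent coupling shows that $d_2(\nu,\gamma)\le\sqrt2$ whenever $\nu$ has mean $0$ and variance $1$.

\begin{definition}
Let $0\le r<1$. An array $\xi_n=(\xi_{n,i})_{1\le i\le k_n}$, $n\ge1$, of centered square integrable random variables with row sums $W_n=\sum_i\xi_{n,i}$ is called {\em $r$-admissible} if $EW_n^2=1$ and $\rho^*(\xi_n)\le r$ for all $n$, and
\begin{equation}\label{2.2}
\lim_{n\to\infty}\sum_iE\big(\xi_{n,i}^2\bbI_{\{|\xi_{n,i}|>\delta\}}\big)=0\quad\mbox{for every }\delta>0.
\end{equation}
\end{definition}

\begin{theorem}\label{thmA}
Let $0\le r<1$. Let $W$ be a random variable and let $G$ be a standard normal variable independent of $W$. Then $\cL(W)$ is the weak limit of the laws of the row sums of some $r$-admissible array if and only if $EW=0$, $EW^2=1$ and there exists $\tau>0$ such that
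\begin{equation}\label{2.3}
\rho(W+aG,\,W-bG)\le r\quad\mbox{for all }a,b>0\mbox{ with }ab=\tau^2.
\end{equation}
Moreover, every $r$-admissible array satisfies
\begin{equation}\label{2.4}
\limsup_{n\to\infty}d_2(\cL(W_n),\gamma)\le2\sin\frac{\pi r}4.
\end{equation}
\end{theorem}

\subsection{Stationary fields}
Let $d\ge1$ and let $X=(X_t)_{t\in\bbZ^d}$ be a real random field. Stationarity is always understood in the strict sense. Set
\[
\rho^*(m)=\sup\rho\big((X_t)_{t\in S},(X_t)_{t\in T}\big),
\]
where the supremum is over finite sets $S,T\subset\bbZ^d$ at distance at least $m$ in the maximum norm, and define $\rho^*(\infty)$ as in (\ref{1.1}). Write
\[
\Lambda_n=\{0,\dots,n-1\}^d,\qquad S_n=\sum_{t\in\Lambda_n}X_t,\qquad\sigma_n^2=\Var S_n.
\]

\begin{corollary}\label{corB}
Let $X$ be stationary with $EX_0=0$, $EX_0^2<\infty$ and $\rho^*(\infty)<1$. Assume that
\begin{equation}\label{2.5}
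\liminf_{n\to\infty}n^{-d}\sigma_n^2>0.
\end{equation}
Then
\begin{equation}\label{2.6}
\limsup_{n\to\infty}d_2(\cL(S_n/\sigma_n),\gamma)\le2\sin\frac{\pi\rho^*(\infty)}4.
\end{equation}
\end{corollary}

By Lemma \ref{lem3.1} below, (\ref{2.5}) holds automatically if $\rho^*(1)<1$ and $X_0$ is not constant. In particular, it holds in all the examples which follow.

\subsection{Failure of the central limit theorem}

\begin{theorem}\label{thmC}
For each $d\ge1$ there is $c_d>0$ such that the following holds for every $r\in(0,1)$.

(i) There exists a centered stationary field $X$ on $\bbZ^d$ of uncorrelated variables with all exponential moments finite and with $\rho^*(1)\le r$, such that $\nu=\cL(S_n/\sigma_n)$ does not depend on $n$ and $d_2(\nu,\gamma)\ge c_dr$.

(ii) There exists a stationary field $Y$ on $\bbZ^d$ with $P\{Y_0=1\}=P\{Y_0=-1\}=\frac12$ and $\rho^*(1)\le r$, for which $\cL(S_n/\sigma_n)$ converges in $d_2$ as $n\to\infty$ to a law $\nu$ with $d_2(\nu,\gamma)\ge c_dr$.
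\end{theorem}

The next result shows that the condition $\rho^*(1)<1$ is compatible with a dense set of limit laws.

\begin{theorem}\label{thmD}
Let $d\ge1$, $\delta>0$, and let $\nu$ be any law with mean $0$ and variance $1$. There exist an integer $L\ge2$ and a centered square integrable stationary field on $\bbZ^d$ with $\rho^*(1)<1$, such that $\nu'=\cL(S_n/\sigma_n)$ is the same for all $n=1,L,L^2,\dots$ and $d_2(\nu',\nu)\le\delta$.
\end{theorem}

\begin{remark}[Sharpness]
Let $D_d(r)$ be the supremum of the left hand side of (\ref{2.6}) over all fields as in Corollary \ref{corB} with $\rho^*(\infty)\le r$. The results above give
\[
c_dr\le D_d(r)\le2\sin\frac{\pi r}4\quad\mbox{and}\quad\lim_{r\uparrow1}D_d(r)=\sqrt2.
\]
To obtain the limit, let $W$ take each of the values $\pm p^{-1/2}$ with probability $p/2$ and vanish otherwise. In any coupling with a standard normal $G$ we have $E(WG)\le\|G\bbI_{\{W\ne0\}}\|\le(3p)^{1/4}$. Hence $d_2(\cL(W),\gamma)\to\sqrt2$ as $p\to0$, and Theorem \ref{thmD} applies. It follows that $\pi/4$ in (\ref{2.6}) cannot be replaced by a smaller constant. We do not determine $D_d(r)$ exactly for $0<r<1$.
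\end{remark}

\begin{remark}
Infinitely divisible laws form a weakly closed set which does not contain the uniform law on $\{-1,1\}$. So the limit laws in Theorem \ref{thmD} need not be infinitely divisible.
\end{remark}

\begin{remark}
The fields in Theorem \ref{thmC} are factors of i.i.d. fields. They therefore have no bearing on the question whether $\rho^*(\infty)=0$ implies the Bernoulli property (see Question 4 in \cite{Br05}), which we do not settle here.
\end{remark}

\section{Auxiliary lemmas and proof of Corollary \ref{corB}}\label{sec3}

Set $C_r=(1+r)/(1-r)$. The first lemma is from \cite{Br92}, and we include its short proof.

\begin{lemma}\label{lem3.1}
If $\xi=(\xi_i)$ is a finite family of centered square integrable variables with $\rho^*(\xi)\le r<1$, then
\[
C_r^{-1}\sum_iE\xi_i^2\le E\Big(\sum_i\xi_i\Big)^2\le C_r\sum_iE\xi_i^2.
\]
\end{lemma}
\begin{proof}
Let $A$ and $B$ be the sums over a set $S$ and over its complement. Since $2|EAB|\le r(EA^2+EB^2)$, both $E(A+B)^2$ and $E(A-B)^2$ lie between $(1-r)(EA^2+EB^2)$ and $(1+r)(EA^2+EB^2)$. Hence
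\[
C_r^{-1}E(A-B)^2\le E(A+B)^2\le C_rE(A-B)^2.
\]
The average of $E(A-B)^2$ over all sets $S$ is $\sum_iE\xi_i^2$.
\end{proof}

We will also use the following Rosenthal inequality (see \cite{BS} and Theorem 2.1 in \cite{UP}). If the variables in Lemma \ref{lem3.1} have finite fourth moments, then
\begin{equation}\label{3.1}
E\Big(\sum_i\xi_i\Big)^4\le C'_r\Big(\sum_iE\xi_i^4+\Big(\sum_iE\xi_i^2\Big)^2\Big),
\end{equation}
where $C_r'$ depends only on $r$.

\begin{lemma}\label{lem3.2}
Let $(\xi_n)$ be an $r$-admissible array, let $(\xi_n')$ be an independent copy of it, and set $\tau_n^2=\sum_iE\xi_{n,i}^2$. Then $C_r^{-1}\le\tau_n^2\le C_r$, the sequence $(W_n^2)$ is uniformly integrable, and
\begin{equation}\label{3.2}
\max_i|\xi_{n,i}|\to0,\qquad\sum_i\xi_{n,i}^2-\tau_n^2\to0,\qquad\sum_i\xi_{n,i}\xi'_{n,i}\to0
\end{equation}
in probability.
\end{lemma}
\begin{proof}
The bounds on $\tau_n^2$ follow from Lemma \ref{lem3.1}. Let $\bar W_n$ be the sum of the variables $\xi_{n,i}\bbI_{\{|\xi_{n,i}|\le1\}}$ after centering. By (\ref{3.1}) we have $\sup_nE\bar W_n^4<\infty$. By Lemma \ref{lem3.1} and (\ref{2.2}) we have $\|W_n-\bar W_n\|\to0$. This gives uniform integrability.

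Condition (\ref{2.2}) implies the first limit in (\ref{3.2}), and also that $\max_iE\xi_{n,i}^2\to0$. For $\delta>0$, Lemma \ref{lem3.1} yields
\[
\Var\Big(\sum_i\xi_{n,i}^2\bbI_{\{|\xi_{n,i}|\le\delta\}}\Big)\le C_r\delta^2\tau_n^2\le C_r^2\delta^2,
\]
while the rest of $\sum_i\xi_{n,i}^2$ tends to $0$ in $L^1$. Letting $n\to\infty$ and then $\delta\to0$ gives the second limit. Finally, applying Lemma \ref{lem3.1} conditionally on $\xi_n'$ we obtain
\[
E\Big(\sum_i\xi_{n,i}\xi'_{n,i}\Big)^2\le C_r\sum_i(E\xi_{n,i}^2)^2\le C_r^2\max_iE\xi_{n,i}^2\to0.\qedhere
\]
\end{proof}

We now derive Corollary \ref{corB} from Theorem \ref{thmA}.

\begin{proof}[Proof of Corollary \ref{corB}]
Fix $m$ with $r=\rho^*(m)<1$. Split a finite set $\Gamma\subset\bbZ^d$ into its $m^d$ residue classes modulo $m\bbZ^d$ and apply Lemma \ref{lem3.1} in each class. This gives
\begin{equation}\label{3.3}
\Big\|\sum_{t\in\Gamma}X_t\Big\|^2\le m^dC_r\,EX_0^2\cdot\#\Gamma.
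\end{equation}
Fix an integer $p\ge1$ and put $k=\lfloor n/(p+m)\rfloor$. The blocks $(p+m)j+\Lambda_p$, $j\in\Lambda_k$, lie in $\Lambda_n$ and are at mutual distances greater than $m$. Let $B_j$ be the sum of $X$ over the $j$th block and set $S_n'=\sum_{j\in\Lambda_k}B_j$. By (\ref{3.3}) and (\ref{2.5}),
\[
\delta_p=\limsup_{n\to\infty}\frac{\|S_n-S_n'\|}{\sigma_n}\to0\quad\mbox{as }p\to\infty.
\]
Take $p$ with $\delta_p<1$. Then $s_n=\|S_n'\|$ satisfies $\liminf n^{-d}s_n^2>0$. All $B_j$ have the same square integrable law, which does not depend on $n$. Hence the rows $(B_j/s_n)_{j\in\Lambda_k}$, for large $n$, form an $r$-admissible array. Since $\|S_n/\sigma_n-S_n'/s_n\|\le2\|S_n-S_n'\|/\sigma_n$, it follows from (\ref{2.4}) that
\[
\limsup_{n\to\infty}d_2(\cL(S_n/\sigma_n),\gamma)\le2\sin\frac{\pi\rho^*(m)}4+2\delta_p.
\]
Let $p\to\infty$ and then $m\to\infty$.
\end{proof}

The interlaced correlations of our examples will be estimated by the next two lemmas.

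\begin{lemma}\label{lem3.3}
Suppose that the coordinates of a random vector $X=(X_1,\dots,X_k)$ are conditionally independent given a random vector $R$, and that
\begin{equation}\label{3.4}
\Var E(f(X)|R)\le\ka\,E\Var(f(X)|R)
\end{equation}
for all bounded Borel functions $f$. Then $\rho^*(X)\le\ka/(1+\ka)$.
\end{lemma}
\begin{proof}
By the law of total variance, (\ref{3.4}) says that
\[
\Var E(f(X)|R)\le\frac{\ka}{1+\ka}\Var f(X).
\]
If bounded functions $f$ and $g$ depend on disjoint sets of coordinates, then conditional independence gives
\[
\Cov(f(X),g(X))=\Cov\big(E(f(X)|R),E(g(X)|R)\big).
\]
It remains to use the Cauchy--Schwarz inequality and the density of bounded functions in $L^2$.
\end{proof}

Let $\mu$ be a $\sigma$-finite measure, let $\la>0$, and let $\eta$ be a Poisson process with intensity $\la\mu$. For $h\in L^2(\mu;\bbR^k)$ consider the compensated integral
\begin{equation}\label{3.5}
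R=\int h\,d(\eta-\la\mu).
\end{equation}
The Poisson Poincar\'e inequality (see \cite{Che} and Theorem 18.7 in \cite{LP}) gives, for every Lipschitz function $F:\bbR^k\to\bbR$,
\begin{equation}\label{3.6}
\Var F(R)\le\la\,E\int\big(F(R+h(p))-F(R)\big)^2\mu(dp).
\end{equation}

\begin{lemma}\label{lem3.4}
Assume that
\begin{equation}\label{3.7}
|h(p)|\le1\mbox{ for all }p\quad\mbox{and}\quad\int\langle x,h(p)\rangle^2\mu(dp)\le|x|^2\mbox{ for all }x\in\bbR^k.
\end{equation}
Let $R$ be given by (\ref{3.5}) and let $G$ be an independent standard normal vector in $\bbR^k$. Then $\rho^*(R+G)\le\ka/(1+\ka)$ with $\ka=(e-1)\la$.
\end{lemma}
\begin{proof}
Let $f$ be a bounded Borel function. Then $F(y)=Ef(y+G)$ is bounded and Lipschitz. By (\ref{3.6}) and Lemma \ref{lem3.3}, it suffices to show that for every $y\in\bbR^k$,
\begin{equation}\label{3.8}
\int\Delta^2\,d\mu\le(e-1)\Var f(y+G),\quad\mbox{where }\Delta(p)=F(y+h(p))-F(y).
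\end{equation}
Set $M_p=\exp(\langle h(p),G\rangle-\frac12|h(p)|^2)-1$. Then
\[
\Delta(p)=\Cov(f(y+G),M_p)\quad\mbox{and}\quad EM_pM_q=e^{\langle h(p),h(q)\rangle}-1.
\]
Let $w$ be a bounded function supported on a set of finite measure. By the Cauchy--Schwarz inequality and the exponential series,
\begin{equation}\label{3.9}
\Big(\int w\Delta\,d\mu\Big)^2\le\Var f(y+G)\sum_{j\ge1}\frac1{j!}\Big|\int w\,h^{\otimes j}d\mu\Big|^2.
\end{equation}
By duality, the second condition in (\ref{3.7}) gives $|\int uh\,d\mu|^2\le\int u^2d\mu$ for scalar $u\in L^2(\mu)$. Apply this to $u=wh_{i_2}\cdots h_{i_j}$ and sum over $i_2,\dots,i_j$. We obtain
\[
\Big|\int w\,h^{\otimes j}d\mu\Big|^2\le\int w^2|h|^{2(j-1)}d\mu\le\int w^2d\mu.
\]
So the sum in (\ref{3.9}) is at most $(e-1)\int w^2d\mu$. Taking $w=\Delta\bbI_B$, with sets $B$ of finite measure increasing to the whole space, we arrive at (\ref{3.8}).
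\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec4}

\subsection{Necessity}
Let $(\xi_n)$ be $r$-admissible and let $W_n$ converge in distribution to $W$. By Lemma \ref{lem3.2} we have $EW=0$ and $EW^2=1$, and after passing to a subsequence $\tau_n\to\tau>0$.

Fix $\theta\in(0,1)$. Let $e=(e_i)$ be i.i.d. variables with values in $\{0,1\}$ and mean $\theta$, independent of the array and of its copy $(\xi_n')$. We write $E_e$ for expectation in $e$, and $E$ for expectation with $e$ fixed. Set
\[
A_n(e)=\sum_ie_i\xi_{n,i},\qquad B_n(e)=\sum_i(1-e_i)\xi_{n,i}.
\]
For each fixed $e$ we have $\rho(A_n(e),B_n(e))\le r$. Set also
\begin{equation}\label{4.1}
U=\theta W+\tau\sqrt{\theta(1-\theta)}\,G,\qquad V=(1-\theta)W-\tau\sqrt{\theta(1-\theta)}\,G.
\end{equation}
Let $\chi_n^e(s,t)$ be the characteristic function of $(A_n(e),B_n(e))$ for fixed $e$, and let $\chi(s,t)$ be that of $(U,V)$. We claim that for all $s,t\in\bbR$,
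\begin{equation}\label{4.2}
E_e|\chi_n^e(s,t)-\chi(s,t)|^2\to0.
\end{equation}

Write $\mathrm i=\sqrt{-1}$ and $c=\theta s+(1-\theta)t$. Then
\[
sA_n(e)+tB_n(e)=cW_n+(s-t)\sum_i(e_i-\theta)\xi_{n,i}
\]
and
\[
\chi(s,t)=Ee^{\mathrm icW}\exp\big(-\tfrac12\theta(1-\theta)\tau^2(s-t)^2\big).
\]
By Taylor's formula, $|E_e\exp(\mathrm iy(e_1-\theta))-\exp(-\frac12\theta(1-\theta)y^2)|\le|y|^3$ for all real $y$. Hence for any real numbers $y_i$,
\begin{equation}\label{4.3}
\Big|E_e\exp\Big(\mathrm i\sum_i(e_i-\theta)y_i\Big)-\exp\Big(-\frac{\theta(1-\theta)}2\sum_iy_i^2\Big)\Big|\le\max_i|y_i|\sum_iy_i^2.
\end{equation}
Take $y_i=(s-t)\xi_{n,i}$. By (\ref{3.2}) and bounded convergence, $E_e\chi_n^e(s,t)\to\chi(s,t)$. Next, with $W_n'=\sum_i\xi'_{n,i}$,
\[
|\chi_n^e(s,t)|^2=E\exp\Big(\mathrm ic(W_n-W_n')+\mathrm i(s-t)\sum_i(e_i-\theta)(\xi_{n,i}-\xi_{n,i}')\Big).
\]
By (\ref{3.2}), $\sum_i(\xi_{n,i}-\xi'_{n,i})^2\to2\tau^2$ in probability. So (\ref{4.3}) with $y_i=(s-t)(\xi_{n,i}-\xi'_{n,i})$ gives $E_e|\chi_n^e(s,t)|^2\to|\chi(s,t)|^2$. This proves (\ref{4.2}).

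Integrating (\ref{4.2}) against $\gamma\times\gamma$, we can choose nonrandom $e^{(n)}$ such that $\chi_n^{e^{(n)}}\to\chi$ in $L^2(\gamma\times\gamma)$. The pairs $(A_n(e^{(n)}),B_n(e^{(n)}))$ have bounded second moments by Lemma \ref{lem3.1}, so they are tight. The characteristic function of any weak limit point equals $\chi$ almost everywhere, and hence everywhere. Thus these pairs converge in distribution to $(U,V)$.

For bounded continuous $f$ and $g$ the inequality which defines maximal correlation passes to this limit, and such functions are dense in the relevant $L^2$ spaces. Therefore $\rho(U,V)\le r$. Finally, $U/\theta=W+aG$ and $V/(1-\theta)=W-bG$ with
\[
a=\tau\sqrt{(1-\theta)/\theta},\qquad b=\tau\sqrt{\theta/(1-\theta)}.
\]
As $\theta$ runs over $(0,1)$ we obtain all the pairs $a,b$ in (\ref{2.3}).

\subsection{Sufficiency}
Let $W$ have mean $0$ and variance $1$ and satisfy (\ref{2.3}). Take i.i.d. standard normal variables $G_1,G_2,\dots$ independent of $W$, and denote by $\bar G_S$ their average over a finite nonempty set $S$. Define
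\[
\xi_{n,i}=\frac Wn+\frac\tau{\sqrt n}\big(G_i-\bar G_{\{1,\dots,n\}}\big),\qquad1\le i\le n.
\]
Each row sum equals $W$. The variables in a row are identically distributed, and $\sqrt n\,\xi_{n,1}\to\tau G_1$ in $L^2$. This implies (\ref{2.2}).

To bound $\rho^*(\xi_n)$ it suffices to consider nonempty complementary sets $S$ and $T$. Let $\#S=\theta n$, and let $A$ and $B$ be the sums over $S$ and $T$. Then $(A,B)$ has the law of the pair (\ref{4.1}), so $\rho(A,B)\le r$. The family $(\xi_{n,i})_{i\in S}$ is a function of $A$ and the residual vector $(G_i-\bar G_S)_{i\in S}$, and similarly for $T$. The two residual vectors and the pair $(A,B)$ are mutually independent. Hence for square integrable functions $f$ of $(\xi_{n,i})_{i\in S}$ and $g$ of $(\xi_{n,i})_{i\in T}$,
\[
|\Cov(f,g)|=|\Cov(E(f|A),E(g|B))|\le r\sqrt{\Var f\,\Var g}.
\]
So the array is $r$-admissible.

\subsection{Distance to the normal law}
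By Lemma \ref{lem3.2}, every subsequence of $(\cL(W_n))$ has a further subsequence which converges in $d_2$. To prove (\ref{2.4}) it therefore suffices to show that
\begin{equation}\label{4.4}
d_2(\cL(W),\gamma)\le2\sin\frac{\pi r}4
\end{equation}
whenever $EW=0$, $EW^2=1$ and (\ref{2.3}) holds. For $0\le t\le\pi/2$ set
\[
Z_t=W\cos t+G\sin t,\qquad Z_t'=-W\sin t+G\cos t.
\]
These two variables form an orthonormal basis of the span of $W$ and $G$.

Let $0<t<\pi/2$, $a=\tan t$ and $b=\tau^2/a$. Write
\[
\tilde V=\frac{W-bG}{\sqrt{1+b^2}}=\alpha Z_t+\alpha'Z_t',\qquad\alpha^2+\alpha'^2=1.
\]
Since $Z_t$ is a multiple of $W+aG$, (\ref{2.3}) and (\ref{2.1}) give $\|E(\tilde V|Z_t)\|\le r$. The variable $E(Z_t'|Z_t)$ is orthogonal to $Z_t$ and has norm at most $1$. Hence
\begin{equation}\label{4.5}
\|E(Z_t'|Z_t)\|^2\le\alpha^2+\alpha'^2\|E(Z_t'|Z_t)\|^2=\|E(\tilde V|Z_t)\|^2\le r^2.
\end{equation}

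For $t>0$ and $x\in\bbR$ put $y=(x-W\cos t)/\sin t$. The distribution function and the density of $Z_t$ are
\[
F_t(x)=E\Phi(y)\quad\mbox{and}\quad p_t(x)=\frac{E\varphi(y)}{\sin t}>0.
\]
Moreover $E(Z_t'|Z_t)=v_t(Z_t)$, where
\[
v_t(x)=\frac{E\big((y\cos t-W\sin t)\varphi(y)\big)}{E\varphi(y)}.
\]
We have $\partial_ty=(W\sin t-y\cos t)/\sin t$. Since $\varphi(y)$ and $y\varphi(y)$ are bounded and $W$ is integrable, $F_t(x)$ is continuously differentiable in $(t,x)$ for $t>0$, and $\partial_tF_t=-p_tv_t$.

Let $q_t$ be the quantile function of $Z_t$. By the implicit function theorem, $\partial_tq_t(u)=v_t(q_t(u))$ for $0<u<1$ and $t>0$. Minkowski's inequality and (\ref{4.5}) now give
\[
\|q_t-q_s\|_{L^2(0,1)}\le\int_s^t\|v_z(Z_z)\|\,dz\le r(t-s),\qquad0<s<t\le\pi/2.
\]
This extends to $s=0$, because $\|q_s-q_0\|\le\|Z_s-W\|\to0$ as $s\to0$. Since $\|q_t\|=\|Z_t\|=1$, the curve $t\mapsto q_t$ lies on the unit sphere of $L^2(0,1)$, and its length is at most $\pi r/2$. So the angle between its endpoints is at most $\pi r/2$, and the distance between them is at most $2\sin(\pi r/4)$. This is (\ref{4.4}), and the proof is complete.\qed

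\section{Proof of Theorem \ref{thmC}}\label{sec5}

\subsection{A self-similar field}
Fix a smooth real radial function $\psi$ on $\bbR^d$, supported in the unit ball, with $\int\psi=0$ and $\|\psi\|=1$. For $d=1$ radial means even. With $\hat\psi(\omega)=\int\psi(x)e^{-2\pi\mathrm i\langle\omega,x\rangle}dx$, the number
\[
c_\psi=\int_0^\infty|\hat\psi(a\omega)|^2\,\frac{da}a
\]
is finite, positive and independent of $\omega\ne0$. For $p=(\epsilon,a,b)\in\{-1,1\}\times(0,\infty)\times\bbR^d$ set
\[
\psi_p(x)=\epsilon\,a^{-d/2}\psi\Big(\frac{x-b}a\Big).
\]
Let $\mu$ be the product of the uniform law on $\{-1,1\}$ and the measure $c_\psi^{-1}a^{-d-1}da\,db$. It is invariant under the change of sign of $\epsilon$, under translations of $b$, and under the dilations $(a,b)\mapsto(sa,sb)$, $s>0$. Plancherel's theorem in the variable $b$ gives Calder\'on's identity
\begin{equation}\label{5.1}
\int\langle f,\psi_p\rangle^2\mu(dp)=\|f\|^2,\qquad f\in L^2(\bbR^d).
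\end{equation}

Set $\la=r/2<1/2$. Let $\eta$ be a Poisson process with intensity $\la\mu$, and let $(G_t)_{t\in\bbZ^d}$ be i.i.d. standard normal variables independent of $\eta$. Put $Q_t=t+[0,1)^d$ and
\begin{equation}\label{5.2}
h_t(p)=\langle\bbI_{Q_t},\psi_p\rangle,\qquad Z_t=\int h_t\,d(\eta-\la\mu),\qquad X_t=G_t+Z_t.
\end{equation}
The field $X$ is stationary and symmetric. It is a factor of the i.i.d. field which records, at each $t$, the variable $G_t$ and the points of $\eta$ with $b\in Q_t$, translated by $-t$.

The functions $\bbI_{Q_t}$ are orthonormal. By (\ref{5.1}), the $X_t$ are therefore uncorrelated and have variance $1+\la$. Since $|h_0|\le1$, they have all exponential moments.

For any finite set $\Gamma\subset\bbZ^d$, the vector $h=(h_t)_{t\in\Gamma}$ satisfies (\ref{3.7}). Indeed, the first condition is Bessel's inequality for $\psi_p$, and the second is (\ref{5.1}) for $f=\sum x_t\bbI_{Q_t}$. Lemma \ref{lem3.4} with $\ka=(e-1)\la$ yields
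\begin{equation}\label{5.3}
\rho^*(1)\le r_0=\frac\ka{1+\ka}\le r,\qquad C_{r_0}=1+2\ka<3.
\end{equation}
The same bound holds if the integral in (\ref{5.2}) is restricted to any measurable set of parameters $p$.

A change of variables shows that
\begin{equation}\label{5.4}
n^{-d/2}\sum_{t\in\Lambda_n}h_t(\epsilon,a,b)=h_0(\epsilon,a/n,b/n).
\end{equation}
By the dilation invariance of $\mu$, the sum $n^{-d/2}S_n$ has the law of $X_0$ for every $n$.

To bound distances to $\gamma$ from below, set
\[
J(u)=\int\Big(\cos(uh_0)-1+\frac{u^2h_0^2}2\Big)d\mu.
\]
The function $\cos x-1+x^2/2$ is even, and it is positive and increasing for $x>0$. Since $\int h_0^2d\mu=1$, the function $J$ is finite, positive and increasing on $(0,\infty)$. It does not depend on $r$. Set $c_d=\frac12e^{-1/2}J(1/4)$.

\begin{lemma}\label{lem5.1}
Let $v\ge0$, $\beta>0$ and $\sigma^2=v+\beta^2\la$, and let $\nu$ be the law of $(\sqrt v\,G_0+\beta Z_0)/\sigma$. If $\beta/\sigma\ge1/4$, then $d_2(\nu,\gamma)\ge c_dr$.
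\end{lemma}
\begin{proof}
By the L\'evy--Khintchine formula and the symmetry in $\epsilon$,
\begin{align*}
\int\cos x\,\nu(dx)&=\exp\Big(-\frac v{2\sigma^2}+\la\int\big(\cos(\beta h_0/\sigma)-1\big)d\mu\Big)\\
&=e^{-1/2}e^{\la J(\beta/\sigma)}\ge e^{-1/2}+c_dr.
\end{align*}
On the other hand $\int\cos x\,\gamma(dx)=e^{-1/2}$, and $\cos$ is $1$-Lipschitz.
\end{proof}

Taking $v=\beta=1$ completes the proof of (i).

\subsection{The field of signs}
Set $Y_t=\sgn X_t$. Since $X_0$ has a symmetric density, $Y_0$ is uniform on $\{-1,1\}$. The field $Y$ is stationary and inherits (\ref{5.3}). Put
\[
T_n=n^{-d/2}\sum_{t\in\Lambda_n}Y_t.
\]
By Lemma \ref{lem3.1},
\begin{equation}\label{5.5}
1/3\le ET_n^2\le3.
\end{equation}
We will show that, for some $v\ge0$,
\begin{equation}\label{5.6}
\cL(T_n)\to\cL(\sqrt v\,G_0+\beta Z_0)\mbox{ in }d_2,\quad\mbox{where }\beta=2E\varphi(Z_0).
\end{equation}
This implies (ii). Indeed, Jensen's inequality gives $\beta\ge2\varphi(\sqrt\la)\ge2\varphi(1)>0.48$. By (\ref{5.5}) the limit variance $\sigma^2$ is at most $3$. So $\beta/\sigma>1/4$, and Lemma \ref{lem5.1} applies.

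To prove (\ref{5.6}) we separate small and large scales. For $A\ge1$ write $Z_t=Z_t^A+R_t$, where $Z_t^A$ and $R_t$ are the parts of the integral in (\ref{5.2}) over $\{a\le A\}$ and $\{a>A\}$. The field $X_t^A=G_t+Z_t^A$ is stationary and symmetric, satisfies (\ref{5.3}), and is independent of the field $R$. It is finitely dependent, because $\psi$ has compact support. The field $R$ is stationary and symmetric, and
\[
\ve_A^2=ER_0^2=\la\int_{\{a>A\}}h_0^2\,d\mu\to0\quad\mbox{as }A\to\infty.
\]
Define
\[
m_A(x)=E\sgn(X_0^A+x)=2E\Phi(x+Z_0^A)-1
\]
and set
\[
\beta_A=m_A'(0),\qquad q(x)=m_A(x)-\beta_Ax.
\]
Then $\beta_A=2E\varphi(Z_0^A)\to\beta$ as $A\to\infty$. The function $q$ is odd and Lipschitz, with $q'(0)=0$ and $|q''|\le2\sup|\varphi'|\le1$. We decompose
\begin{equation}\label{5.7}
Y_t=\sgn X_t^A+\beta_AR_t+q(R_t)+\zeta_t,
\end{equation}
where $\zeta_t=\sgn(X_t^A+R_t)-\sgn X_t^A-m_A(R_t)$, and estimate the sums of the last two terms.

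Conditionally on $R$, each $\zeta_t$ is a centered function of $X_t^A$. The two signs in its definition differ only if $X_t^A$ lies between $0$ and $-R_t$, and the density of $X_t^A$ is at most $1/2$. Hence $E(\zeta_t^2|R)\le2|R_t|$. Applying Lemma \ref{lem3.1} conditionally on $R$ we obtain
\begin{equation}\label{5.8}
E\Big(\sum_{t\in\Lambda_n}\zeta_t\Big)^2\le6n^d\ve_A.
\end{equation}

Next, $Eq(R_t)=0$ by symmetry. Write $h=(h_t)_{t\in\Lambda_n}$. By Taylor's formula,
\[
\Big|\sum_{t\in\Lambda_n}\big(q(R_t+h_t)-q(R_t)\big)\Big|\le\Big|\sum_{t\in\Lambda_n}q'(R_t)h_t\Big|+\frac{|h|^2}2.
\]
Use (\ref{3.6}) for the restriction of $\mu$ to $\{a>A\}$, together with (\ref{3.7}) and $|q'(x)|\le|x|$. This gives
\begin{equation}\label{5.9}
E\Big(\sum_{t\in\Lambda_n}q(R_t)\Big)^2\le2\la\sum_{t\in\Lambda_n}ER_t^2+\frac\la2\int_{\{a>A\}}|h|^2d\mu\le2n^d\ve_A^2.
\end{equation}
Set
\[
T_n^A=n^{-d/2}\sum_{t\in\Lambda_n}\sgn X_t^A+\beta_A\,n^{-d/2}\sum_{t\in\Lambda_n}R_t.
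\]
By (\ref{5.7})--(\ref{5.9}),
\begin{equation}\label{5.10}
\sup_n\|T_n-T_n^A\|\le\delta_A=\sqrt{6\ve_A}+\sqrt2\,\ve_A\to0\quad\mbox{as }A\to\infty.
\end{equation}

Fix $A$ and let $n\to\infty$. The two sums in $T_n^A$ are independent. The first is a normalized sum of a bounded, centered, finitely dependent stationary field, so its variance converges to some $v_A\ge0$. Its law converges in $d_2$ to that of $\sqrt{v_A}\,G_0$, for instance by Corollary \ref{corB}. By (\ref{5.4}), the sum $n^{-d/2}\sum_{t\in\Lambda_n}R_t$ has the law of $\int_{\{a>A/n\}}h_0\,d(\eta-\la\mu)$, and this integral converges to $Z_0$ in $L^2$. Thus
\[
\cL(T_n^A)\to\nu_A=\cL(\sqrt{v_A}\,G_0+\beta_AZ_0)\quad\mbox{in }d_2.
\]
Together with (\ref{5.10}) this shows that $(\cL(T_n))$ is a Cauchy sequence in $d_2$, and that its limit $\nu_\infty$ satisfies $d_2(\nu_\infty,\nu_A)\le\delta_A$. In particular, the variances $v_A+\beta_A^2\la$ converge as $A\to\infty$. Since $\beta_A\to\beta$, the numbers $v_A$ converge to some $v\ge0$, and $\nu_\infty=\cL(\sqrt v\,G_0+\beta Z_0)$. This proves (\ref{5.6}) and the theorem.\qed

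\section{Proof of Theorem \ref{thmD}}\label{sec6}

We use three standard facts about the Malliavin derivative $D$ on a Gaussian space (see Chapter 2 of \cite{NP}). It is a closed operator on $L^2$, it obeys the chain rule for $C^1$ Lipschitz functions, and every $H$ in its domain satisfies the Poincar\'e inequality
\begin{equation}\label{6.1}
\Var H\le E\|DH\|^2.
\end{equation}

\subsection{One scale}
We may assume $\delta<1$. Set $\ve=\delta/8$. Choose $F_0\in L^2(\gamma)$ which maps $\gamma$ to $\nu$, and a smooth bounded Lipschitz function $F$ with $\int F\,d\gamma=0$ and $\|F-F_0\|_{L^2(\gamma)}\le\ve$. Let $B$ be a white noise on $\bbR^d$. For $M\ge1$ put $k=M^{-d/2}\bbI_{[0,M]^d}$ and
\[
g(x)=B(k(\cdot-x)),\qquad u(f)=\int F(g(x))f(x)\,dx,\quad f\in L^1\cap L^2.
\]
Each $g(x)$ is standard normal, and $\sup_{x\in Q_0}\|g(x)-g(0)\|\to0$ as $M\to\infty$. So we can fix $M$ with
\begin{equation}\label{6.2}
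\|u(\bbI_{Q_0})-F_0(g(0))\|\le2\ve.
\end{equation}
The variable $u(f)$ is centered and $Du(f)=(F'(g)f)*k$. By Young's inequality and (\ref{6.1}),
\begin{equation}\label{6.3}
\|Du(f)\|_{L^2(\bbR^d)}\le K\|f\|\mbox{ a.s.}\quad\mbox{and}\quad Eu(f)^2\le K^2\|f\|^2,
\end{equation}
where $K=M^{d/2}\sup|F'|$. Since $D$ is closed, $u$ extends linearly to all $f\in L^2(\bbR^d)$ with the same bounds. The law of $u$ is translation invariant.

\subsection{Superposition of scales}
For an integer $L\ge2$, let $\Pi$ be the orthogonal projection of $L^2(\bbR^d)$ onto the functions whose Fourier transform is supported in $\{L^{-1/2}\le|\omega|<L^{1/2}\}$. It preserves real functions and commutes with translations. For $j\in\bbZ$ let $U_jf(x)=L^{jd/2}f(L^jx)$. The dilates of the above annulus by powers of $L$ partition $\bbR^d\setminus\{0\}$, and so
\[
\sum_{j\in\bbZ}\|\Pi U_jf\|^2=\|f\|^2.
\]
Let $u_j$, $j\in\bbZ$, be copies of $u$ built from independent white noises, with $u_0=u$. Define
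\[
Z(f)=\sum_{j\in\bbZ}u_j(\Pi U_jf).
\]
By (\ref{6.3}) this series converges in $L^2$ together with its Malliavin derivative with respect to all the white noises, and
\begin{equation}\label{6.4}
\|DZ(f)\|\le K\|f\|\quad\mbox{a.s.}
\end{equation}
The law of the process $Z$ is invariant under translations. It is also invariant under each $U_j$, which only shifts the index of the i.i.d. sequence $(u_j)$.

The terms of the series are independent and centered, so (\ref{6.3}) gives
\[
\|Z(\bbI_{Q_0})-u(\bbI_{Q_0})\|^2\le2K^2\|\bbI_{Q_0}-\Pi\bbI_{Q_0}\|^2.
\]
Since $K$ does not depend on $L$, we can fix $L$ so that the right hand side is at most $\ve^2$. With i.i.d. standard normal variables $G_t$ independent of $Z$, set
\[
X_t=\ve G_t+Z(\bbI_{Q_t}),\qquad t\in\bbZ^d.
\]
This field is stationary and centered. If $n=L^j$ with $j\ge0$, then $n^{-d/2}\sum_{t\in\Lambda_n}\bbI_{Q_t}=U_{-j}\bbI_{Q_0}$, and so $n^{-d/2}S_n$ has the law of $X_0$. By (\ref{6.2}) and the choice of $L$ we have $\|X_0-F_0(g(0))\|\le4\ve$. Since $F_0(g(0))$ has law $\nu$ and norm $1$, the law $\nu'$ of $X_0/\|X_0\|$ satisfies $d_2(\nu',\nu)\le8\ve=\delta$.

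It remains to bound $\rho^*(1)$. Let $\Gamma\subset\bbZ^d$ be finite, and set $R=(Z(\bbI_{Q_t}))_{t\in\Gamma}$ and $G=(G_t)_{t\in\Gamma}$. By (\ref{6.4}), applied first to vectors with rational coordinates, almost surely
\[
\Big\|\sum_{t\in\Gamma}x_tDR_t\Big\|\le K|x|\quad\mbox{for all }x\in\bbR^\Gamma.
\]
For a bounded Borel function $f$ put $H(y)=Ef(y+\ve G)$. Then $\nabla H(y)=\ve^{-1}E(Gf(y+\ve G))$, and Bessel's inequality gives $|\nabla H(y)|^2\le\ve^{-2}\Var f(y+\ve G)$. By (\ref{6.1}) and the chain rule,
\[
\Var H(R)\le K^2E|\nabla H(R)|^2\le K^2\ve^{-2}\,E\Var\big(f(R+\ve G)\,|\,R\big).
\]
Lemma \ref{lem3.3} now yields $\rho^*(1)\le K^2/(K^2+\ve^2)<1$, which completes the proof.\qed

\end{document}
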